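# The complete symmetry structure of two integrable hyperbolic third order equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasin and Schiff showed, for two third order hyperbolic equations, that different hierarchies of local symmetries are expansions of one generating symmetry. We prove the converse. Apart from a short explicit list, every local symmetry of these equations, of any order, is a linear combination of the coefficients of two such expansions. The same holds for the associated consistent pairs, except for those of Liouville type, whose symmetries we determine separately. The key step is to show that every local symmetry lifts to the Lax pair. We also give a single formula for the generating symmetry that explains why half of one hierarchy disappears when the equation becomes part of a consistent pair.

## 1 Introduction

The existence of an infinite hierarchy of symmetries is a standard test of integrability [8]. Constructing a hierarchy and proving that there are no further symmetries are, however, different problems. For second order hyperbolic equations such as the sine-Gordon and Liouville equations, the study of the full symmetry algebra goes back to Zhiber and Shabat [11]; see also [12].

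Much less is known for third order hyperbolic equations, whose theory was initiated by Adler and Shabat [3]. They found two hierarchies of symmetries for the equation
$$u_{xxy}=\frac{u_{xy}^2-c}{2u_y}+2u_xu_y ,\tag{I}$$
where $c$ is a constant. They also observed that for $c=0$ it forms a consistent pair with a second equation, which contains a constant $f$. Rasin and Schiff [10] introduced the further example
$$u_{xxy}=\frac{u_{xy}^2-c}{2u_y}-u_yu_{xxx}.\tag{II}$$
Their main result is that, for each of (I) and (II), the two hierarchies are expansions of a single generating symmetry $Q$ about two values of its parameter. They left two problems open. The first is to know whether all the symmetries have been found. The second is to understand the limit $c\to0$, in which the type of expansion changes and half of one hierarchy seems to be lost.

This paper solves the first problem for local symmetries, for all values of $c$ and $f$, and also solves the second. In Section 2 we put the two equations in a common form and state the main theorem. In Section 3 we find their integrals and some nontrivial densities. In Section 4 we show that any local symmetry lifts to the Lax pair, with Laurent polynomial dependence on the spectral parameter. In Section 5 we recover the symmetry from the poles of its lift, which proves the theorem. Section 6 treats the limit $c\to0$, and Section 7 the exceptional pairs with $c=f=0$. Section 8 contains concluding remarks.

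We end this introduction with some related work. Equations of type (I) have since been studied as negative flows of KdV-type hierarchies [1, 2, 7]. Those papers concern the construction and mutual consistency of such flows, and we know of no completeness result for (I) or (II). For second order equations, a common origin of the two recursion operators was found in [6]. The Lax pairs, the symmetry $Q$ and its expansions are taken from [10]. Our equation for $Q$ is a form of the Gelfand–Dickey resolvent equation [5]. The use of formal exponential solutions of the linearized equation goes back to Chen, Lee and Liu [4], and the first step of Section 4 is in the spirit of the formal symmetry method [8].

## 2 The Equations and Their Generating Symmetry

Put $p=u_y$, $q=u_{xy}$, $r=p_y/p$, and
$$\varepsilon=0,\ m=1,\ W=u_x\ \text{ for (I)},\qquad \varepsilon=1,\ m=u_{xxx},\ W=-\tfrac12m\ \text{ for (II)}.$$
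Subscripts $x,y,X,Y$ denote total derivatives. Define
$$\langle a,b\rangle=ab_{xx}-a_xb_x+a_{xx}b-4Wab,\qquad N=D_x^3-4WD_x-2W_x,\qquad J=2mD_x+m_x .$$
Both equations read $\langle p,p\rangle=-c$. They imply $Np=0$ and $2W_y=Jp$, and for any $b$,
$$\langle p,b\rangle_x=pNb,\qquad \langle p,pb_x-qb\rangle=p^2Nb,\qquad \langle p,pb\rangle=-cb+p(pb_x)_x .\tag{1}$$
The characteristic derivatives $D_X=m^{-1/2}D_x$ and $D_Y=D_y+\varepsilon pD_x$ commute. They are dual to the closed forms $dX=\sqrt m\,(dx-\varepsilon p\,dy)$ and $dy$. Let
$$M=p(r_x-mp),\qquad \Sigma=D_Yr-\tfrac12r^2 .$$
Differentiating the equation with respect to $y$ gives
$$M_x=cr/p .\tag{2}$$
For $c=0$ we may therefore add the equation $M=f$. This gives the consistent pairs of [3, 10].

**Local symmetries.** The dynamical variables are $x$, $y$, $u_i=D_x^iu$, $p_j=D_y^jp$ and $q_j=D_y^jq$. By triangular changes of variables we can replace the $p_{j+1}$ by $r_j=D_Y^jr$, and the $q_{j+1}$ by $M_j=D_Y^jM$. On a pair the $M_j$ are constants.

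Fix a point at which $pm\ne0$ and, if $c=0$, also $M\neq0$. The pairs with $f=0$ are thus postponed to Section 7. Let $\mathcal A$ be the algebra of germs, at this point, of smooth complex-valued functions of finitely many dynamical variables. No polynomiality or translation invariance is assumed.

We write $\partial_KF$ for the variation of $F$ under $\delta u=K$. A *local symmetry* is a function $K\in\mathcal A$ with
$$\ell K:=\langle p,K_y\rangle-2p^2\partial_KW=0 ,$$
and, for a pair, also $\partial_KM=0$.

**The Lax pair.** The Lax pairs of [10] are $\psi_{xx}=U\psi$, $\psi_y=A\psi_x-\frac12A_x\psi$, where
$$U=W-\tfrac12\mu m,\qquad A=-p/\lambda,\qquad 1/\lambda=1/\mu+\varepsilon .$$
We use $\mu$ as the parameter, so that $U$ and $A$ are Laurent polynomials. The function $v=\psi_x/\psi$ satisfies
$$v_x=U-v^2,\qquad v_y=n_x,\qquad\text{where } n=Av-\tfrac12A_x .\tag{3}$$
A product $\Psi$ of two solutions satisfies
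$$N\Psi=-\mu J\Psi,\qquad \Psi_y=A\Psi_x-A_x\Psi .\tag{4}$$
By (1), $\ell\Psi=p^2(\mu J\Psi/\lambda-2\partial_\Psi W)=0$.

We now solve (3) in formal series. We repeatedly use the following fact: *if a series $\theta$ has a pole with invertible leading coefficient, then $D+\theta$ is injective on series, for any total derivative $D$.* If $\Delta_1,\Delta_2$ are the defects in the two equations (3), with $v_x$ eliminated from the second, then compatibility of the Lax pair gives
$$(D_y+2n)\Delta_1=(D_x+2v)\Delta_2 .\tag{5}$$

**Expansions for large $\mu$.** Put $\mu=-2k^2$. The first equation in (3) has two solutions $v^\pm=\pm k\sqrt m+O(1)$ in powers of $1/k$. By (5) they also solve the second.

**Expansions for small $\mu$.** Put $w=-\mu^{-1}(pv-\frac12q)-\frac12r$. The equation $\Delta_2+\varepsilon p\Delta_1=0$ becomes
$$D_Yw+w^2=\frac{c+2\mu M}{4\mu^2}-\frac\Sigma2 .\tag{6}$$
It has two solutions $w^\pm$, with leading terms $\mp\sqrt c/(2\mu)$ if $c\ne0$, and $\mp\sqrt{M/(2\mu)}$ if $c=0$. The corresponding $v^\pm$ are regular, while $n^\pm$ have poles with invertible leading coefficients. So (5) gives $\Delta_1=\Delta_2=0$.

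At either point let
$$Q=\frac1{v^+-v^-},\qquad \omega=\frac{dx+A\,dy}{Q}.$$
The series $Q$ solves (4), and the form $\omega$ is closed. This $Q$ is the generating symmetry $z/z_x$ of [10], with $z=\psi^+/\psi^-$. We write
$$Q=\frac1{2k}\sum_{j\ge0}\overline Q_j\mu^{-j}\ \text{ at }\infty,\qquad Q=\sum_{j\ge0}Q_j\mu^{j}\ \ (c\ne0)\quad\text{or}\quad Q=\sum_{j\ge0}Q_j\mu^{j-1/2}\ \ (c=0)\ \text{ at }0 .$$
The $\overline Q_j$ and $Q_j$ span the two hierarchies of [10]. For (II), the points $\mu=\infty$ and $\mu=0$ are $\lambda=1$ and $\lambda=0$. We need the following leading terms:
$$\frac1Q=2k+\frac{u_x}k+\frac{u_{xxx}-u_x^2}{4k^3}+\dots\ \text{ for (I)},\qquad \frac1Q=2k\sqrt m+\dots\ \text{ for (II)},\tag{7}$$
$$\frac pQ=\sqrt c+\frac{\mu M}{\sqrt c}+O(\mu^2)\ \ (c\ne0),\qquad \frac pQ=\sqrt{2\mu M}\,(1+O(\mu))\ \ (c=0).\tag{8}$$

**Theorem.** *The local symmetries of (I) and (II), and of their consistent pairs with $f\ne0$, are exactly the finite linear combinations, with constant coefficients, of the $\overline Q_j$, the $Q_j$, and the following functions.*

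| | (I) | (II) |
|---|---|---|
| $c\ne0$ | $xu_x+u-2yu_y,\quad x+2yMu_y/c$ | $\pi,\quad \pi u_x-\pi'u,\quad u-yu_y(1+M/c)$ |
| $c=0$, pair | $xu_x+u-yu_y$ | $\pi,\quad \pi u_x-\pi'u$ |
| $c=0$, single equation | $xu_x+u,\quad \gamma u_y$ | $\pi,\quad \pi u_x-\pi'u,\quad \gamma u_y$ |

*Here $\pi(x)$ is any polynomial of degree at most two, and $\gamma$ is any function of $y$ and finitely many $M_j$. All the $\overline Q_j$ and $Q_j$ commute, and each of the two hierarchies spans an ideal.*

The point symmetries in the table are essentially those listed in [10]. The last entry for (II) with $c\neq0$ is $\overline r_{-1}-\overline r_{-2}$ in the notation of that paper. The Galilean-type symmetry $x+2yMu_y/c$ is not listed there.

## 3 Integrals and Nontrivial Densities

Let $\mathcal V$ be the free module over $\mathcal A[\mu,\mu^{-1}]$ with basis $\Psi,\Psi_x,\Psi_{xx}$, on which $D_x$ and $D_y$ act through (4). Since $\ell\Psi=0$, the map $\partial_\Psi:\mathcal A\to\mathcal V$ commutes with total derivatives. We can make two kinds of substitution for $\Psi$, at either of the two points.

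* We can put $\Psi=Q$. Since $F\in\mathcal A$ does not depend on $\mu$,
$$\partial_QF=O(Q).\tag{9}$$
* For $v=v^\pm$ we can let $\Psi$ be a symbol with $d\Psi=\Omega\Psi$, where $\Omega=2(v\,dx+n\,dy)$. An element of $\mathcal V$ then becomes $H(v)\Psi$. Here $H$ is a polynomial of degree at most two over $\mathcal A[\mu,\mu^{-1}]$, and it determines the element.

**Claim 1.** *Suppose the coefficients of a polynomial $\Pi$ are series which, taken together, involve only finitely many dynamical variables. If $\Pi(v)=0$ for one of the series $v^\pm$, then $\Pi=0$.*

*Proof.* Take $\xi=u_i$ at $\infty$, or $\xi=r_i$ at $0$, with $i$ so large that $\Pi$ does not involve $\xi$. In the recursive solution of (3) or (6), $\xi$ first appears linearly, with an invertible coefficient. So $\partial v/\partial\xi$ is an invertible series. Differentiating $\Pi(v)=0$ gives $\Pi'(v)=0$, and the claim follows by induction on the degree. ∎

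Substitutions of the second kind are therefore injective. As $v$ has a pole at $\infty$ and $n$ has a pole at $0$, it follows that *$D_x$, $D_y$ and $D_Y$ are injective on $\mathcal V$*. For $D_x$ only the point $\infty$ is used.

In particular, (2) gives $\partial_\Psi M=0$ when $c=0$. Hence $\partial_\Psi$ is also defined on the pairs, and the coefficients of $Q$ are symmetries of the pairs.

**Claim 2.** *If $\partial_\Psi F=0$, then $F$ depends only on $x$, $y$ and, for the single equation with $c=0$, the $M_j$.*

*Proof.* Substitute $v^\pm$ at $\mu=0$ in $\partial_\Psi F/\Psi$. The variables $u_i$ contribute regular terms. The variables $p_j,q_j$ contribute terms with leading part
$$(2n^\pm)^{j+1}(F_{p_j}+2v^\pm F_{q_j}).$$
If $c\ne0$, then $v^+-v^-$ is invertible at $\mu=0$, and descending induction gives $F_{p_j}=F_{q_j}=0$ for all $j$.

If $c=0$, use the $M_j$ in place of the $q_{j+1}$. They contribute nothing, so $F_{p_j}=0$ for $j\ge1$. The residue of $\partial_\Psi F\in\mathcal V$ at $\mu=0$ is now
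$$-F_p(p\Psi_x-q\Psi)-F_q(p\Psi_{xx}-p_{xx}\Psi),$$
so $F_p=F_q=0$.

In both cases we are left with $\sum F_{u_i}D_x^i\Psi=0$. At $\infty$ the leading part of $D_x^i\Psi/\Psi$ is $(2v)^i$, so all $F_{u_i}$ vanish. ∎

**Claim 3.** *The kernel of $D_x$ in $\mathcal A$ consists of the functions of $y$ and, for the single equation with $c=0$, of the $M_j$. The kernel of $D_Y$ consists of the functions of $x$ for (I), and of the constants for (II).*

*Proof.* If $F_x=0$, or if $F_y=0$, then $\partial_\Psi F=0$ by injectivity, and Claim 2 applies. This settles everything except the kernel of $D_Y$ for (II).

In that case $D_YF=0$ gives $D_Y\partial_\Psi F=-\Psi_yF_x$ and $D_YF_x=-qF_x$. By (4) we also have $(1+\mu)(D_Y-q)\Psi=\Psi_y$. Hence $D_Y$ annihilates $\partial_\Psi F+(1+\mu)F_x\Psi$, and this element must vanish. Putting $\Psi=Q$ at $\infty$ and using (9), we get $F_x=0$. Then also $F_y=0$, and $F$ is constant. ∎

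In particular, only constants are annihilated by both $D_x$ and $D_y$.

**Claim 4.** *The following are not in $D_x\mathcal A$: $u_x^2$ for (I), $\sqrt m$ for (II), and $mp$ for either equation. For (II), $Ju$ is not in $D_x^3\mathcal A$.*

*Proof.* Equations (1) and (4) give
$$\partial_\Psi(u_x^2)=D_x\big(\Psi_{xx}+2(\mu-u_x)\Psi\big)\ \text{ for (I)},\qquad \partial_\Psi\sqrt m=-D_x\big((1+\mu)\sqrt m\,\Psi\big)\ \text{ for (II)},$$
$$\partial_\Psi(mp)=D_x\big(\lambda^{-2}\langle p,\Psi\rangle+\lambda^{-1}mp\Psi\big).\tag{10}$$
If one of these three densities were $F_x$, then by injectivity $\partial_\Psi F$ would equal the corresponding expression in brackets, up to the sign shown. In the first two cases this contradicts (9) at $\infty$.

In the third case put $\Psi=Q=p\chi$ at $0$. By (4), $p\chi_x=-\lambda(\chi_y+r\chi)$. Hence by (1),
$$\langle p,Q\rangle=-c\chi-\lambda(M+mp^2)\chi+O(\mu^2\chi).$$
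So $\partial_QF=-(c\lambda^{-2}+M\lambda^{-1}+O(1))\chi$, which again contradicts (9).

Finally, for (II) we have $\partial_\Psi(Ju)=(u\Psi_x-u_x\Psi)_{xxx}+2J\Psi$ and $(1+\mu)J\Psi=-\Psi_{xxx}$. If $Ju=F_{xxx}$, then
$$(1+\mu)(\partial_\Psi F-u\Psi_x+u_x\Psi)=-2\Psi$$
in $\mathcal V$. This fails at $\mu=-1$. ∎

## 4 Lifting Symmetries to the Lax Pair

**Claim 5.** *For each local symmetry $K$ there are Laurent polynomials $g(\mu)$ and $e(\mu)$ with constant coefficients, and $B\in\mathcal A[\mu,\mu^{-1}]$, all depending linearly on $K$, such that, with $\hat K=\partial_K-g\,\partial_\mu$,*
$$\hat KU=-\tfrac12B_{xxx}+2UB_x+U_xB,\qquad \hat KA=B_y+BA_x-AB_x,\tag{11}$$
$$\partial_\Psi K=B\Psi_x-B_x\Psi+e\Psi .\tag{12}$$
*Moreover, at both $\mu=\infty$ and $\mu=0$,*
$$\hat K\omega=d(B/Q).\tag{13}$$

Equations (11) say that $K$ extends to a symmetry of the Lax pair, which moves the parameter at a rate determined by $g$. We prove the claim in three steps.

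**Step 1: a formal identity at $\infty$.** Take $v=v^+$ at $\infty$, and write $\partial_\Psi K=H(v)\Psi$. We show that
$$\partial_K\Omega-dH=g\,\partial_\mu\Omega\tag{14}$$
for a unique Laurent series $g$ in $1/k$ with constant coefficients.

The expression $\ell\Psi/\Psi$ is a differential polynomial in the components of $\Omega$. Let $\mathcal L$ be its linearization with respect to $\Omega$, acting on closed forms. Since $\ell\Psi=0$, we have $\mathcal L(dH)=\ell(H\Psi)/\Psi$ and $\mathcal L(\partial_k\Omega)=0$.

Write $\ell=\sum\ell_ID_I$. Applying $\partial_K$ to $\ell\Psi/\Psi=0$, and $\partial_\Psi$ to $\ell K=0$, gives
$$\sum(\partial_K\ell_I)D_I\Psi+\Psi\,\mathcal L(\partial_K\Omega)=0,\qquad \sum(\partial_\Psi\ell_I)D_IK+\ell(H\Psi)=0 .$$
The two sums are equal, because the Hessian of $\langle p,p\rangle$ is symmetric. So the closed form $\sigma=\partial_K\Omega-dH$ satisfies $\mathcal L\sigma=0$.

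Now consider any nonzero closed form $\sigma=s\,dX+t\,dy$ with $\mathcal L\sigma=0$. The third order part of $\ell$ is $pmD_X^2D_Y$, and the components of $\Omega$ along $D_X$ and $D_Y$ are $2k+O(1)$ and $O(1)$. Thus $\mathcal L\sigma$ is $4pmk^2t$ plus terms in $s$, $t$ and their derivatives with coefficients $O(k)$. It follows that $s\neq0$ and $t=O(s/k)$.

After multiplying by a power of $k$ we may write $s=s_0+s_1/k+\dots$ with $s_0\ne0$. Closedness means $D_Ys=D_Xt$, so $D_Ys_0=0$. For (II), Claim 3 shows that $s_0$ is constant.

For (I) we only get $s_0=s_0(x)$, and more terms are needed. Put $D=D_x$, $\rho=q/p$, and
$$\alpha=2v=2k+u_x/k+O(k^{-2}),\qquad \beta=2n=(p\alpha-q)/(2k^2).$$
Then
$$\frac{\mathcal L\sigma}p=\Big[D^2+(2\alpha-\rho)D+\alpha^2+\alpha_x-\rho\alpha+\frac{p_{xx}}p-4u_x\Big]t+\Big[\beta D+2\alpha\beta+2\beta_x-\rho\beta-2p\Big]s .$$
The two brackets expand as
$$4k^2+k(4D-2\rho)+\big(D^2-\rho D+p_{xx}/p\big)+O(k^{-1}),$$
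$$2p+k^{-1}(pD-q)+k^{-2}\big(-\tfrac12qD+4pu_x-p_{xx}+\tfrac12\rho q\big)+O(k^{-3}).$$
Solving for $t$ gives
$$t=-\frac{ps}{2k^2}+\frac{ps_x+2qs}{4k^3}-\frac{ps_{xx}+3qs_x+8pu_xs}{8k^4}+O(k^{-5}).$$
From $s_y=t_x$ and Claim 3 we obtain $s_1=s_1(x)$ and $s_2=-\frac12(us_0)_x+h(x)$. The products of $p$, $q$ and $pu$ with functions of $x$ lie in $D_y\mathcal A$. So modulo $D_y\mathcal A$ the coefficient of $k^{-4}$ in $t$ is $-\frac34s_0pu_x$, and closedness gives $(s_0pu_x)_x\in D_y\mathcal A$.

The relation $Np=0$ can be written
$$2(pu_x)_x=(u_{xxx}-u_x^2)_y .$$
Hence $s_0'\,pu_x\in D_y\mathcal A$. Near a point where $s_0'\ne0$ we would have $pu_x=F_y$. Then $u_{xxx}-u_x^2-2F_x$ would be a function of $x$, contradicting Claim 4 at that point. So $s_0$ is constant for (I) too.

The $dX$ component of $\partial_k\Omega$ is $2+O(1/k)$. We can therefore remove the leading term of $s$ by subtracting a constant multiple of $k^j\partial_k\Omega$, and then repeat the argument. This proves (14).

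**Step 2: from series to Laurent polynomials.** The $dx$ component of (14) is $2\hat Kv=D_xH$. From (3) we have $(D_x+2v)\hat Kv=\hat KU$. Combining these, and then using the $dy$ component, we get
$$\tfrac12(D_x+2v)D_xH=\hat KU,\qquad (D_y-AD_x)H=2(\hat KA)v-(\hat KA)_x .\tag{15}$$
After the derivatives of $v$ are eliminated by (3), these are polynomial equations in $v$. By Claim 1 they hold identically in $v$.

Write $H=h_2v^2+2Bv+h_0$. The coefficient of $v^4$ in the first equation is $h_2$, so $h_2=0$. The coefficient of $v$ then gives $h_0=e-B_x$ with $e_x=0$, and the constant term gives the first equation in (11). That equation shows that $gm\in\mathcal A[\mu,\mu^{-1}]$, so $g$ is a Laurent polynomial in $\mu$.

In the second equation of (15), the coefficient of $v$ gives the second equation in (11), and the constant term gives $e_y=0$. This proves (11) and (12).

**Step 3: transfer to the other expansions.** Since (15) holds identically in $v$, it holds for each of $v^\pm$, at either point. Put $\Delta=2\hat Kv-D_xH(v)$. Then (15) gives
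$$(D_x+2v)\Delta=0,\qquad \hat K\Omega-dH=\Delta\,(dx+A\,dy).$$
This form is closed, so $\Delta_y=(A\Delta)_x=-2n\Delta$. As $v$ has a pole at $\infty$ and $n$ has a pole at $0$, we get $\Delta=0$ at both points. Subtracting the identities $\hat K\Omega=dH$ for $v^+$ and $v^-$ gives (13). ∎

## 5 Completeness of the Hierarchies

We now prove the theorem.

**The possible functions $g$.** By (13), $g\,\partial_\mu(1/Q)$ and $\partial_K(1/Q)$ agree modulo $D_x\mathcal A$, coefficient by coefficient. Also $\partial_K$ preserves $D_x\mathcal A$.

At $\infty$, by (7) and Claim 4, the first nontrivial term of $1/Q$ is $-u_x^2/(4k^3)$ for (I) and $2k\sqrt m$ for (II). Differentiation in $\mu$ lowers its degree in $\mu$ by exactly one. Hence $g=O(\mu)$ at $\infty$.

At $0$ we use the density $M/p=r_x-mp$, which is nontrivial by Claim 4. If $c\ne0$, then (8) shows that $g$ has no pole. If $c=0$, then $M_x=0$, so $\sqrt M/p$ is also nontrivial, and (8) shows that $g=O(\mu)$.

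For (II) there is one more restriction. With $\nu=1+\mu$, equations (11) read
$$B_{xxx}+\nu JB=\nu K_{xxx}-gm,\qquad B_y-\frac\nu\mu(qB-pB_x)=-\frac\nu\mu K_y-\frac{gp}{\mu^2}.\tag{16}$$
Write $B=B^0+\nu B^1+O(\nu^2)$. At $\nu=0$ we find that $B^0+g(-1)u$ is annihilated by $D_x^3$ and $D_y$. By Claim 3 it is a polynomial $\pi(x)$ of degree at most two. Since $J\pi=(\pi u_x-\pi'u)_{xxx}$, the terms of order $\nu$ in the first equation give $g(-1)Ju\in D_x^3\mathcal A$. By Claim 4, $g(-1)=0$.

Thus $g$ lies in the following spaces:

| | (I) | (II) |
|---|---|---|
| $c\neq0$ | $\operatorname{span}(1,\mu)$ | $\operatorname{span}(1+\mu)$ |
| $c=0$ | $\operatorname{span}(\mu)$ | $0$ |

**Symmetries with $g=0$.** Now $d(B/Q)=\partial_K\omega$. So the coefficients of $B/Q$ are constant up to the order at which $\partial_K\omega$ begins.

At $0$, equation (8) gives $\partial_K\omega=O(1)$ if $c\ne0$. If $c=0$, it gives
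$$\partial_K\omega=-\mu^{-1/2}\big(\partial_K\sqrt{2M}\big)dy+O(\mu^{1/2}),$$
where the first term vanishes on a pair. In all cases
$$B=bQ+\gamma p/\mu+O(1),\tag{17}$$
where $b$ is a series with constant coefficients. The function $\gamma$ is needed only for the single equation with $c=0$, and then $\gamma_x=0$. By Claim 3 it is of the form stated in the theorem.

For (I), equation (7) gives $\omega=2k\,dx+k^{-1}du+O(k^{-3})$ at $\infty$. Hence $B/Q=a+K/k+O(k^{-3})$, where $a$ has constant coefficients. That is,
$$B=aQ-K/\mu+O(\mu^{-2}).$$
The coefficient of $\mu^{-1}$ in the Laurent polynomial $B$ can be read off from this formula and also from (17). Equating the two results expresses $K$ as a finite linear combination of the $\overline Q_j$, the $Q_j$ and $\gamma p$.

For (II) we have $B^0=\pi$, so $\tilde B=(B-\pi)/\nu$ is a Laurent polynomial in $\mu$. At $\infty$, $\partial_K\omega=O(k)$, so $B=aQ+O(1)$. Together with (17) this gives
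$$\tilde B=aQ/\nu+O(\mu^{-1})\ \text{ at }\infty,\qquad \tilde B=bQ/\nu+\gamma p/\mu+O(1)\ \text{ at }0 .$$
These two formulas account for every coefficient of $\tilde B$. So $B^1=\tilde B|_{\mu=-1}$ is a finite linear combination of the $\overline Q_j$, the $Q_j$ and $\gamma p$. The terms of order $\nu$ in (16) say that $K-B^1-(\pi u_x-\pi'u)$ is annihilated by $D_x^3$ and $D_y$. It is therefore another polynomial in $x$ of degree at most two.

Let $\mathcal S$ be the span of the $\overline Q_j$, the $Q_j$, and those table entries of the form $\gamma u_y$, $\pi$ or $\pi u_x-\pi'u$. We have shown that every symmetry with $g=0$ lies in $\mathcal S$.

**The remaining symmetries.** We first check that the table entries are symmetries. The entries $\pi$ and $\pi u_x-\pi'u$ are the point symmetries of (II) and its pair found in [10]. If $\gamma_x=0$, then $\ell(\gamma p)=-c\gamma_y$.

For $c\ne0$ the function $Mp$ is a multiple of $Q_1$. So (1) and (2) give
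$$\ell(yMp)=\langle p,Mp\rangle=cmp^2 .$$
Directly, we also have
$$\ell(x)=-2p^2,\quad \ell(xu_x+u)=-2c\ \text{ for (I)},\qquad \ell(u)=mp^2-c\ \text{ for (II)}.$$
On the pair for (I), both $xu_x+u$ and $yu_y$ change $M$ by $2f$. These formulas verify all the entries.

The number of entries outside $\mathcal S$ is, in each case, the dimension of the space found above for $g$. These entries are linearly independent modulo $\mathcal S$. Indeed, for (I) no element of $\mathcal S$ contains $x$ explicitly, and for (II) with $c\ne0$ none contains $y$ explicitly. Since the kernel of the linear map $K\mapsto g$ lies in $\mathcal S$, a count of dimensions shows that this kernel equals $\mathcal S$, and that the table is complete.

**Commutators.** The $dx$ component of (13) is $\hat KQ=BQ_x-B_xQ$. Subtracting (12) with $\Psi=Q$, we get at both points
$$[K,Q]:=\partial_KQ-\partial_QK=g\,\partial_\mu Q-eQ .$$
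So each hierarchy spans an ideal. If $K$ is a nonzero coefficient of $Q$, then $g=0$. The left side is $O(Q)$ at both points, so $e$ is constant. Now $0=[K,K]=-eK$ gives $e=0$, and $K$ commutes with both hierarchies. This completes the proof of the theorem. ∎

## 6 The Limit $c\to0$

Put $\chi=Q/p$ and $\mathcal R=c+2\mu M$. Since $1/\chi=-\mu(w^+-w^-)$, equation (6) gives, for both (I) and (II),
$$\mathcal R\chi^2=1+\mu^2\big(2\chi\chi_{YY}-\chi_Y^2+2\Sigma\chi^2\big).\tag{18}$$
Regard $\mathcal R$ and $\Sigma$ for the moment as independent functions. Then (18) has a unique solution $\sum_i\mu^{2i}\chi_i[\mathcal R,\Sigma]$ with $\chi_0=\mathcal R^{-1/2}$. For example,
$$\chi_1=\frac{\Sigma}{\mathcal R^{3/2}}-\frac{\mathcal R_{YY}}{2\mathcal R^{5/2}}+\frac{5\mathcal R_Y^2}{8\mathcal R^{7/2}} .$$
Rescaling (18) shows that $\chi_i[\tau\mathcal R,\Sigma]=\tau^{-i-1/2}\chi_i[\mathcal R,\Sigma]$ for constant $\tau$.

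**Claim 6.** *For $c\neq0$ and for $c=0$ alike, the expansion of $Q$ at $\mu=0$ is*
$$Q=u_y\sum_{i\ge0}\mu^{2i}\chi_i[c+2\mu M,\Sigma].\tag{19}$$
*Regard the $Q_j$ for $c\neq0$ as functions of $p$, the $r_i$ and the $M_i$. Then:*

1. *As $c\to0$, $\ c^{j+1/2}Q_j\to\binom{-1/2}{j}(2M)^ju_y$.*
2. *After we set $M=f\ne0$ and $M_1=M_2=\dots=0$, the $2j+2$ functions $Q_0,\dots,Q_{2j+1}$ span a space of dimension $j+1$. It is the span of the first $j+1$ members of the second hierarchy of the consistent pair.*

*Proof.* By homogeneity, the $i$th term of (19) is $O(\mu^{2i})$ if $c\ne0$, and equals $\mu^{i-1/2}u_y\chi_i[2M,\Sigma]$ if $c=0$. In both cases the sum is a well-defined series. Divided by $u_y$, it solves (18) and has the leading term prescribed by (8), and these conditions determine it. This proves (19).

The $i$th term contributes to $Q_j$ a function independent of $c$, multiplied by $c^{i-j-1/2}$. Only $i=0$ survives in the limit, which proves part 1.

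For constant $M=f$, formula (19) becomes
$$Q=\sum_{i\ge0}\frac{\mu^{2i}}{(c+2f\mu)^{i+1/2}}\;u_y\chi_i[1,\Sigma].$$
The functions $u_y\chi_i[1,\Sigma]$ have increasing orders, so they are independent. For $c=0$ they are, up to constant factors, the successive coefficients of $Q$. For $c\ne0$ the $i$th one first appears in $Q_{2i}$. This proves part 2. ∎

The change in the type of expansion occurs because the zero $\mu=-c/(2M)$ of $\mathcal R$ runs into the expansion point. By part 1, the rescaled $Q_j$ tend to independent symmetries of the single equation, all of the form $\gamma u_y$. The loss noticed in [10] comes from fixing $M$, and part 2 shows that exactly half of the hierarchy remains.

## 7 The Pairs of Liouville Type

It remains to treat the pairs with $c=f=0$, at points where $pm\neq0$. Here the right side of (6) has no pole, and the answer is different. Put $P=p\sqrt m$, $\rho=P_X/P$ and $T=\rho_X-\frac12\rho^2$. Then
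$$P_Y=rP,\qquad r_X=\rho_Y=P,\qquad \Sigma_X=T_Y=0 ,$$
so $\log P$ satisfies the Liouville equation. Let $\Sigma_j=D_Y^j\Sigma$ and
$$L=(D_X-\rho)D_X(D_X+\rho)=D_X^3+2TD_X+T_X .$$
The following is the analogue of the classical description of the symmetries of the Liouville equation [11, 12].

**Claim 7.** *The local symmetries of these pairs are exactly*
$$K=\gamma u_y+m^{-1/2}\big(F+D_X(D_X+\rho)G\big),\tag{20}$$
*where $\gamma$ is any function of $y$ and finitely many $\Sigma_j$, and $F,G\in\ker D_Y$ satisfy $LG+2F_X=0$.*

Where $T_X\neq0$, the last condition is solved by $G=\Theta_X/T_X$ and $2F=\Theta-G_{XX}-2TG$, with $\Theta\in\ker D_Y$ arbitrary.

*Proof.* Put $\zeta=\sqrt mK$ and $\xi=\zeta_Y/P$. By (1), $\ell K=p(p\xi_x)_x-p^2JK$. When this vanishes,
$$\partial_K(r_x-mp)=\sqrt m\,(\xi_{XY}-P\xi).$$
This is immediate for (I). For (II), write $\xi=\xi^0+\xi^1$ with $\xi^0=K_y/p$, and use $\xi^1_y=p\xi^0_x-mpK$ and $(p\xi^0_x)_x=-pK_{xxx}$. The symmetry conditions are therefore
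$$\zeta_Y=P\xi,\qquad \xi_{XY}=P\xi,\qquad 2\zeta_X=\xi_{XX}+\rho\xi_X .\tag{21}$$
Substitution shows that (20) satisfies (21).

For the converse, use the coordinates $x,y,u_i,p,q,r,\Sigma_j$. In these coordinates
$$D_Y=\partial_y+\sum_j\Sigma_{j+1}\partial_{\Sigma_j}+\Sigma E_-+E_+,\qquad E_-=\partial_r,\qquad E_+=\tfrac12r^2\partial_r+r(p\partial_p+q\partial_q)+Z .$$
Here $Z$ involves only $x,u_i,p,q$, and $[p\partial_p+q\partial_q,Z]=Z$. Thus $E_\pm$ and $E_0=[E_-,E_+]=r\partial_r+p\partial_p+q\partial_q$ span a copy of $sl_2$.

Splitting $D_YF=0$ with respect to the $\Sigma_j$ and taking commutators, we see that $\ker D_Y$ is the common kernel of $sl_2$, $\partial_y$ and the $\partial_{\Sigma_j}$. The coefficients of $D_X$ do not involve $y,r,\Sigma_j$, and $D_X$ commutes with $D_Y$. Hence all these vector fields commute with $D_X$, and so with $L$.

Next, $\ker D_X$ consists of the functions of $y$ and the $\Sigma_j$. Indeed, $F_x=0$ implies $\partial_\Psi F=0$, and in particular $\partial_\Psi\Sigma_j=0$. Since $r_x=mp$, formula (10) shows that $\partial_\Psi r$ has a double pole at $\mu=0$. No other coordinate produces one, so $F_r=0$. The rest follows as in Claim 2.

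Since $L=P^2(P^{-1}D_X)^3P$ and $r_X=P$, we have
$$\ker L=\{(\gamma_0+\gamma_1r+\gamma_2r^2)/P:\ \gamma_i\in\ker D_X\}.$$
This is a sum of irreducible three-dimensional representations of $sl_2$. Normalize the Casimir operator $C$ to act on it as the identity.

Now take a solution of (21), and put $F=\zeta-\xi_X$ and $G_1=\xi_Y/P$. Then
$$F_Y=0,\qquad (D_X+\rho)G_1=\xi,\qquad LG_1=-2F_X .$$
For every $E\in sl_2$ we have $EG_1\in\ker L$. So $CG_1\in\ker L$, and $G=G_1-CG_1$ satisfies $LG=-2F_X$ and $EG=(1-C)EG_1=0$.

The derivatives $\partial_yG$ and $\partial_{\Sigma_j}G$ are $sl_2$-invariant elements of $\ker L$, so they vanish. Hence $G_Y=0$. Finally, writing $CG_1=(\gamma_0+\gamma_1r+\gamma_2r^2)/P$, we get
$$\zeta-F-D_X(D_X+\rho)G=D_X(D_X+\rho)CG_1=2\gamma_2P .$$
This is (20) with $\gamma=2\gamma_2$. ∎

## 8 Concluding remarks

We have determined all local symmetries of (I), (II) and their consistent pairs. Outside the Liouville case, the proof also shows why one generating symmetry suffices. The lift of a local symmetry is a Laurent polynomial in $\mu$, and when the symmetry does not move $\mu$, its polar parts are multiples of $Q$. There are two hierarchies because the Lax pair has two poles.

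We have not addressed nonlocal symmetries, for which the other generating symmetries of [9, 10] are needed. It would also be interesting to apply the method to the third order equation associated with the Krichever–Novikov equation [3], where the spectral parameter lies on an elliptic curve.
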